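\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title[Multiple singular values by averaging]{A short proof of the small ball estimate for multiple singular values of symmetric random matrices}
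\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_n$ be a real symmetric random matrix with independent subGaussian entries that satisfy a Poincar\'e inequality and whose characteristic functions have Gaussian decay. We prove that for any real $\lambda_1,\dots,\lambda_d$ at mutual distance at least $\Delta n^{-1/2}$,
\[
\Prob\bigl(\sigma_{\min}(A_n-\lambda_iI_n)\le\delta_in^{-1/2},\ i=1,\dots,d\bigr)\le C\delta_1\cdots\delta_d .
\]
This contains the main theorem of Y.~Han (arXiv:2405.04999), and removes from it the additive error, the restriction to the bulk and the macroscopic separation. The proof freezes the eigenvectors, displaces $d$ eigenvalues at random by about one spacing, and applies Jensen's inequality. It treats all $d$ at once, and its only input from random matrix theory is the Weyl integration formula.
\end{abstract}

\maketitle

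\section{Introduction}

Let $A_n$ be a real symmetric Wigner matrix of size $n$, normalized so that the off-diagonal entries have variance one. By the semicircle law \cite{Wigner}, its bulk eigenvalues are on average about $n^{-1/2}$ apart. A window of radius $\delta n^{-1/2}$ around a point $\lambda$ should therefore contain an eigenvalue with probability $O(\delta)$. In terms of the least singular value, this is the event $\sigma_{\min}(A_n-\lambda I_n)\le\delta n^{-1/2}$. Such a bound was proved by Erd\H{o}s, Schlein and Yau \cite{ESY10} for Hermitian matrices with smooth entries. For all subGaussian symmetric matrices it was proved at $\lambda=0$, with an additive error $e^{-cn}$, by Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}.

Our question is whether these bounds multiply when several windows must be occupied simultaneously. Han \cite[Theorem 1.2]{Han24} gave a positive answer for a class of smooth entry laws: if $\lambda_1,\dots,\lambda_d\in[-(2-\kappa)\sqrt n,(2-\kappa)\sqrt n]$ are at mutual distance at least $\Delta\sqrt n$, then
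\begin{equation}\label{eq:han}
\Prob\bigl(\sigma_{\min}(A_n-\lambda_iI_n)\le\delta_in^{-1/2},\ i=1,\dots,d\bigr)\le c\prod_{i=1}^d\delta_i+e^{-cn}.
\end{equation}
The argument extends that of \cite{CJMS}. It combines no-gaps delocalization of eigenvectors \cite{RV}, the local semicircle law and concentration of the spectral measure with a decoupling of quadratic forms, a bootstrap on the exponent of $\prod\delta_i$, and an induction on $d$. In the sequel \cite{Han25} the two-location estimate is extended to entries without a density by adding inverse Littlewood--Offord theory. Luh, O'Rourke and Shearer \cite{LOS} adapted the same method in their proof of Vu's conjecture that the singular values are distinct.

A related line of work concerns several eigenvalues in a single window; see the level repulsion estimates in \cite{ESY10} and \cite[Appendix B]{BEYY}. For a deterministic matrix plus a GOE matrix, Aizenman, Peled, Schenker, Shamis and Sodin \cite{APSSS} proved a Minami-type estimate that allows different windows. It counts configurations with at least $j$ eigenvalues in the $j$-th window, so it does not give \eqref{eq:han}.

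In this paper we give a short, self-contained proof of \eqref{eq:han} in a stronger form. The closest earlier argument comes from another subject. Thoma \cite{Thoma}, developing an idea of Lebl\'e \cite{Leble}, bounded the correlation functions of the Coulomb gas by \emph{isotropic averaging}: a few particles are spread over a microscopic region, and Jensen's inequality is applied to the Gibbs weight. We show that this scheme also works for Wigner matrices, although their law is not orthogonally invariant.

\subsection{Statement of the estimates}
We write $\|\xi\|_{\psi_2}=\sup_{p\ge1}p^{-1/2}(\E|\xi|^p)^{1/p}$.

\begin{definition}\label{def:class}
For $b,G,\Lambda>0$, let $\Gamma(b,G,\Lambda)$ be the class of real random variables $\xi$ with $\|\xi-\E\xi\|_{\psi_2}\le G$ that satisfy the Fourier bound
\begin{equation}\label{eq:fourier}
|\E e^{\ii\theta\xi}|\le e^{-b\theta^2}\qquad\text{for all }\theta\in\R
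\end{equation}
and, for every smooth $\chi$ with compactly supported derivative, the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\Var\chi(\xi)\le\Lambda\,\E\chi'(\xi)^2 .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Let $A_n$ be an $n\times n$ real symmetric matrix whose entries $(A_{ij})_{i\le j}$ are independent and belong to $\Gamma(b,G,\Lambda)$. Let $d\ge1$ and $\Delta>0$, and let $\lambda_1,\dots,\lambda_d\in\R$ satisfy $|\lambda_i-\lambda_j|\ge\Delta n^{-1/2}$ for $i\ne j$. Then for all $\delta_1,\dots,\delta_d\ge0$,
\[
\Prob\bigl(\sigma_{\min}(A_n-\lambda_iI_n)\le\delta_in^{-1/2},\ i=1,\dots,d\bigr)\le C\prod_{i=1}^d\delta_i ,
\]
where $C$ depends only on $b,G,\Lambda,d$ and $\Delta$.
\end{theorem}

We deduce this from a pointwise bound. Let $\ell_1,\dots,\ell_n$ be the eigenvalues. For $1\le d\le n$, their $d$-point correlation function $\rho_d$ is defined by
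\[
\E\sum_{k_1,\dots,k_d\text{ distinct}}\Phi(\ell_{k_1},\dots,\ell_{k_d})=\int_{\R^d}\Phi(x)\rho_d(x)\,dx\qquad\text{for all Borel }\Phi\ge0 .
\]

\begin{theorem}\label{thm:corr}
Let $A_n$ be as in Theorem \ref{thm:main} and let $1\le d\le n$. For almost every $x\in\R^d$,
\begin{equation}\label{eq:corr}
\rho_d(x)\le Cn^{d/2}R(x),\qquad R(x):=\prod_{i<j}\min\bigl(1,\sqrt n\,|x_i-x_j|\bigr),
\end{equation}
where $C$ depends only on $b,G,\Lambda$ and $d$.
\end{theorem}

\begin{example}[Han's ensemble]\label{ex:han}
In \cite[Theorem 1.2]{Han24} the off-diagonal entries are copies of $\zeta=\zeta_1+\zeta_2$, and the diagonal entries are copies of $\bar\sigma_0\zeta$ for a fixed $\bar\sigma_0>0$. The summands are independent and centered, with variances $\sigma_0$ and $1-\sigma_0$, and each has $\psi_2$-norm at most $G$ when scaled to variance one. It is assumed that $|\E e^{2\pi\ii\theta\zeta_1}|\le e^{-B\theta^2}$, that $\zeta_2$ has a density bounded by $K$, and that $\zeta$ satisfies a logarithmic Sobolev inequality $\operatorname{Ent}(\chi(\zeta)^2)\le2\Lambda\,\E\chi'(\zeta)^2$ with $\Lambda$ independent of $n$.

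Applying the last inequality to $1+\epsilon\chi$ and letting $\epsilon\to0$ gives \eqref{eq:poincare}. Hence
\[
\zeta\in\Gamma\Bigl(\frac{B}{4\pi^2},\,2G,\,\Lambda\Bigr),\qquad
\bar\sigma_0\zeta\in\Gamma\Bigl(\frac{\bar\sigma_0^2B}{4\pi^2},\,2\bar\sigma_0G,\,\bar\sigma_0^2\Lambda\Bigr),
\]
and all entries lie in a common class. Since $\Delta\sqrt n\ge\Delta n^{-1/2}$, Theorem \ref{thm:main} proves \eqref{eq:han} for all $n$, $d$ and $\delta_i$, without the term $e^{-cn}$.
\end{example}

\begin{example}[Gaussian convolutions]\label{ex:gauss}
Suppose instead that each entry is the sum of an arbitrary real random variable and an independent $N(0,\sigma^2)$ variable. Then \eqref{eq:fourier} holds with $b=\sigma^2/2$. If $f$ is the density of the entry, then $e^{x^2/2\sigma^2}f(x)$ is a mixture of exponentials and hence log-convex, so $(\log f)''\ge-\sigma^{-2}$. Proposition \ref{prop:semi} below applies directly, and both theorems hold with no moment assumption and no functional inequality.
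\end{example}

\begin{remark}\label{rem:const}
The constant in \cite{Han24} also depends on $d$ and on the log-Sobolev constant, which enters through Proposition 3.7 and Corollary 3.8 there. In our proof $G$ and $\Lambda$ only affect small $n$: for $n\ge n_0(b,G,\Lambda)$, the constant in Theorem \ref{thm:main} depends on $b,d,\Delta$ alone. The mesoscopic variant \cite[Theorem 1.5]{Han24} has a larger error term and assumes no log-Sobolev inequality. We recover it only for the laws of Definition \ref{def:class} and Example \ref{ex:gauss}.
\end{remark}

\subsection{Applications: linear relations and level repulsion}
Part (1) below is the analogue of \cite[Theorem 1.7]{Han24}, with no separation between the eigenvalues and no additive error.

\begin{corollary}
Let $A_n$ be as in Theorem \ref{thm:main} and let $1\le d\le n$. The following bounds hold with $C=C(b,G,\Lambda,d)$.
\begin{enumerate}
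\item Let $T,\epsilon>0$ and $a_0,\dots,a_d\in\R$, with $\max_{i\ge1}|a_i|=1$. The probability that $|\sum_{i=1}^da_i\ell_{k_i}-a_0|\le\epsilon$ for some distinct indices $k_1,\dots,k_d$ with all $|\ell_{k_i}|\le T\sqrt n$ is at most $CT^{d-1}n^{d-1/2}\epsilon$.
\item An interval $J$ contains $d$ or more eigenvalues with probability at most $C(\sqrt n\,|J|)^{d(d+1)/2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each probability is at most the integral of $\rho_d$ over the corresponding subset of $\R^d$, so we may use \eqref{eq:corr}. In (1) this subset has volume at most $2\epsilon(2T\sqrt n)^{d-1}$, and $R\le1$. In (2) it is $J^d$, on which $R\le(\sqrt n\,|J|)^{d(d-1)/2}$.
\end{proof}

\subsection{Proof techniques}
With the eigenvectors fixed, the eigenvalues have density proportional to a Vandermonde determinant times the product of the entry densities $f_{ij}$. We displace $d$ eigenvalues by independent symmetric amounts of size $n^{-1/2}$ and average the \emph{logarithm} of this density. All first-order terms then vanish, however large they are. The displacement has Hilbert--Schmidt norm $O(n^{-1/2})$ for every choice of eigenvectors, which is why no delocalization is needed. The entry densities therefore lose only a constant factor, provided that $(\log f_{ij})''\ge-Cn$.

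Two things remain. Unlike the planar kernel in \cite{Thoma}, the kernel $\log|x|$ on the line is not subharmonic, so the Vandermonde determinant can decrease under averaging. The loss is controlled by a smoothed count of nearby eigenvalues, for which an elementary upper bound suffices. Also, the entry densities need not satisfy $(\log f_{ij})''\ge-Cn$. We repair this by adding to each of them a Gaussian of mass $n^{-2}$, which changes the total mass of the matrix law by a bounded factor.

\subsection{Notation and a preliminary fact}
Throughout the paper
\[
\eta:=n^{-1/2},\qquad\varphi(y):=\frac{\eta^2}{y^2+\eta^2}.
\]
The letters $C,c$ denote positive constants that may change from line to line and do not depend on $n$. We use Weyl's formula in the following form. It follows from \cite[Proposition 4.1.1]{AGZ} after averaging the density over orthogonal conjugations, which preserve both Lebesgue measure and the spectrum.

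\begin{fact}\label{fact:weyl}
Let a random $n\times n$ real symmetric matrix have density $p$ with respect to $\prod_{i\le j}dM_{ij}$. Its eigenvalues, listed in uniformly random order, have density $\int_{O(n)}q_U(z)\,dU$ on $\R^n$, where
\[
q_U(z):=c_n\,p\bigl(U\diag(z)U^{\mathsf T}\bigr)\prod_{i<j}|z_i-z_j| .
\]
Here $dU$ is the Haar probability measure and $c_n>0$ depends only on $n$.
\end{fact}

\subsection{Plan of the paper}
Section \ref{sec:count} bounds the smoothed eigenvalue count. Section \ref{sec:avg} contains the averaging argument. In Section \ref{sec:reduce} we modify the entry densities and prove Theorems \ref{thm:main} and \ref{thm:corr}.

\section{Eigenvalue counting estimates}\label{sec:count}

In this section we show that the number of eigenvalues within about one spacing of a given point has bounded exponential moments.

\begin{proposition}\label{prop:count}
Let $H$ be an $n\times n$ real symmetric matrix whose entries $(H_{ij})_{i\le j}$ are independent and satisfy \eqref{eq:fourier}. Let $\ell_1,\dots,\ell_n$ be its eigenvalues, and put $S(x):=\sum_{k}\varphi(\ell_k-x)$. Then for all $x\in\R$ and $a\ge0$,
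\[
\E e^{aS(x)}\le\exp\Bigl(5a+\frac{e^{2a}}{4b}\Bigr).
\]
\end{proposition}

We follow the Schur complement and interlacing argument of Erd\H{o}s, Schlein and Yau \cite{ESY09,ESY10}. It requires one estimate on positive quadratic forms.

\begin{lemma}\label{lem:quad}
Let $X$ be a random vector with independent coordinates satisfying \eqref{eq:fourier}, and let $m\ge1$ be an integer. If $W$ is a fixed symmetric matrix with $0\le W\le I$ and $\tr W\ge2m+2$, then
\[
\E\bigl[\langle X,WX\rangle^{-m}\bigr]\le\frac{(4b)^{-m}}{m!}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be a standard Gaussian vector independent of $X$, and let $w_k\in[0,1]$ be the eigenvalues of $W$. For $s\ge0$, assumption \eqref{eq:fourier} gives
\[
\E e^{-s\langle X,WX\rangle}=\E_Z\E_Xe^{\ii\sqrt{2s}\langle W^{1/2}Z,X\rangle}
\le\E_Ze^{-2bs\langle Z,WZ\rangle}=\prod_k(1+4bsw_k)^{-1/2}.
\]
Since $1+4bsw_k\ge(1+4bs)^{w_k}$, this is at most $(1+4bs)^{-m-1}$. Therefore
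\[
\E\bigl[\langle X,WX\rangle^{-m}\bigr]
=\int_0^\infty\frac{s^{m-1}\,\E e^{-s\langle X,WX\rangle}}{(m-1)!}\,ds
\le\frac{(4b)^{-m}}{(m-1)!}\int_0^\infty\frac{y^{m-1}\,dy}{(1+y)^{m+1}},
\]
and the last integral equals $1/m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Write $S=S(x)$. As $S\le n$, we may assume $n\ge2$. Let $H^{(j)}$ be $H$ without its $j$-th row and column, and let $X_j$ be the $j$-th column without its diagonal entry. Set
\[
W_j:=\varphi(H^{(j)}-x),\qquad Q_j:=\langle X_j,W_jX_j\rangle .
\]
Then $0\le W_j\le I$, and $W_j$ is independent of $X_j$. By the Schur complement formula, the $j$-th diagonal entry of $(H-x-\ii\eta)^{-1}$ is the reciprocal of
\[
H_{jj}-x-\ii\eta-X_j^{\mathsf T}(H^{(j)}-x-\ii\eta)^{-1}X_j .
\]
This number has imaginary part $-\eta-Q_j/\eta$, so its reciprocal has modulus at most $\eta/Q_j$. Thus
\begin{equation}\label{eq:schur}
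S=\eta\operatorname{Im}\tr(H-x-\ii\eta)^{-1}\le\frac1n\sum_{j=1}^n\frac1{Q_j}.
\end{equation}
For $0<s<1$ the set $\{y:\varphi(y-x)>s\}$ is an interval. By Cauchy interlacing, $H$ has at most one more eigenvalue in it than $H^{(j)}$ has. Integrating over $s$ gives $\tr W_j\ge S-1$.

Now let $m\ge1$. We use \eqref{eq:schur}, convexity of $y\mapsto y^m$, and Lemma \ref{lem:quad} conditionally on $H^{(j)}$, to get
\[
\Prob(S\ge2m+3)\le\E\bigl[S^m\mathbf 1_{\{S\ge2m+3\}}\bigr]
\le\frac1n\sum_{j=1}^n\E\bigl[Q_j^{-m}\mathbf 1_{\{\tr W_j\ge2m+2\}}\bigr]\le\frac{(4b)^{-m}}{m!}.
\]
Splitting according to the events $\{S<5\}$ and $\{2m+3\le S<2m+5\}$, $m\ge1$, we conclude that
\[
\E e^{aS}\le\sum_{m\ge0}e^{a(2m+5)}\frac{(4b)^{-m}}{m!}=\exp\Bigl(5a+\frac{e^{2a}}{4b}\Bigr).\qedhere
\]
\end{proof}

\section{Correlation estimates: semiconvex log-densities}\label{sec:avg}

We now prove \eqref{eq:corr} under a one-sided bound on the second derivatives of the log-densities. This is the main step.

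\begin{proposition}\label{prop:semi}
Let $H$ be as in Proposition \ref{prop:count}, and let $L\ge0$. Assume that each $H_{ij}$ has a positive $C^2$ density $g_{ij}$ with $(\log g_{ij})''\ge-Ln$. Then for $1\le d\le n$ the $d$-point correlation function of $H$ satisfies \eqref{eq:corr}, with $C$ depending only on $b,L$ and $d$.
\end{proposition}

The next lemma describes the effect of averaging on one Vandermonde factor.

\begin{lemma}\label{lem:log}
If $t$ is uniform on $[-\eta,\eta]$, then for every $y\in\R$,
\[
\E_t\log|y+t|\ge\log\max(|y|,\eta)-9\varphi(y).
\]
\end{lemma}

\begin{proof}
By scaling we may take $\eta=1$. The left side is smallest at $y=0$, where it equals $-1$. For $|y|\le2$ the right side is at most $\log2-9/5<-1$. For $|y|>2$, the symmetry of $t$ gives
\[
\E_t\log|y+t|-\log|y|=\tfrac12\E_t\log(1-t^2/y^2)\ge-y^{-2}\ge-2\varphi(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:semi}]
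Apply Fact \ref{fact:weyl} with $p(M)=\prod_{i\le j}g_{ij}(M_{ij})$, writing $z=(x,y)\in\R^d\times\R^{n-d}$. It gives
\begin{equation}\label{eq:rho}
\rho_d(x)=\frac{n!}{(n-d)!}\int_{O(n)}\int_{\R^{n-d}}q_U(x,y)\,dy\,dU .
\end{equation}
Fix $U$, with columns $u_1,\dots,u_n$, and a point $(x,y)$ with distinct coordinates. Let $t$ be uniform on $[-\eta,\eta]^d$. We bound $\E_t\log q_U(x+t,y)$ from below, factor by factor.

Replacing $x$ by $x+t$ adds $V=\sum_{i\le d}t_iu_iu_i^{\mathsf T}$ to the matrix $M=U\diag(x,y)U^{\mathsf T}$. We have $\E_tV=0$ and $\|V\|_{HS}^2=\sum_it_i^2\le d/n$. By Taylor's formula,
\[
\log p(M+V)\ge\log p(M)+\sum_{i\le j}(\log g_{ij})'(M_{ij})V_{ij}-\frac{Ln}2\|V\|_{HS}^2 .
\]
The linear term has mean zero, so
\begin{equation}\label{eq:entries}
\E_t\log p(M+V)\ge\log p(M)-Ld/2 .
\end{equation}

The factors $|y_k-y_l|$ do not change. For a factor involving one displaced eigenvalue, Lemma \ref{lem:log} gives
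\begin{equation}\label{eq:one}
\E_t\log|x_i+t_i-y_k|\ge\log|x_i-y_k|-9\varphi(y_k-x_i).
\end{equation}
For a factor involving two, apply the lemma to $t_i$ with $t_j$ fixed. Since $\varphi\le1$ and $\max(|x_i-x_j-t_j|,\eta)\ge\frac12\max(|x_i-x_j|,\eta)$, we get
\begin{equation}\label{eq:two}
\E_t\log|x_i+t_i-x_j-t_j|\ge\log\max(|x_i-x_j|,\eta)-10 .
\end{equation}
Note that $\prod_{i<j}|x_i-x_j|=R(x)\prod_{i<j}\max(|x_i-x_j|,\eta)$. We add \eqref{eq:entries} and all instances of \eqref{eq:one} and \eqref{eq:two}, and then use Jensen's inequality $\exp(\E_t\log q_U)\le\E_tq_U$. With $C_0=e^{Ld/2+5d^2}$, the result is
\begin{equation}\label{eq:submean}
q_U(x,y)\le\frac{C_0R(x)}{(2\eta)^d}\exp\Bigl(9\sum_{i=1}^d\sum_{k=1}^{n-d}\varphi(y_k-x_i)\Bigr)\int_{x+[-\eta,\eta]^d}q_U(x',y)\,dx' .
\end{equation}
This also holds when two coordinates of $(x,y)$ coincide, because the left side is then zero.

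Insert \eqref{eq:submean} into \eqref{eq:rho}. By Fact \ref{fact:weyl}, the integral over $(x',y,U)$ is an expectation in which $(x',y)$ is the randomly ordered spectrum of $H$. In this expectation $\sum_k\varphi(y_k-x_i)\le S(x_i)$. The factor $n!/(n-d)!$ turns the average over orderings into a sum over $d$-tuples of distinct indices. At most $N_1\cdots N_d$ tuples contribute, where $N_i$ is the number of eigenvalues in $[x_i-\eta,x_i+\eta]$. Hence
\[
\rho_d(x)\le\frac{C_0R(x)}{(2\eta)^d}\,\E\prod_{i=1}^dN_ie^{9S(x_i)} .
\]
Since $\varphi\ge\frac12$ on $[-\eta,\eta]$, we have $N_i\le2S(x_i)\le2e^{S(x_i)}$. H\"older's inequality and Proposition \ref{prop:count} now yield
\[
\rho_d(x)\le C_0\,n^{d/2}R(x)\max_i\E e^{10dS(x_i)}\le Cn^{d/2}R(x).\qedhere
\]
\end{proof}

\section{Reduction to the semiconvex case and proof completion}\label{sec:reduce}

It remains to dominate each entry law by one to which Proposition \ref{prop:semi} applies. This is a one-dimensional problem. Passing to a nearby, $n$-dependent entry law is a familiar device; compare the reverse heat flow of \cite{EPRSY}.

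\begin{proposition}\label{prop:major}
Let $\xi\in\Gamma(b,G,\Lambda)$ have density $f$. For every $n\ge1$ there is a smooth positive probability density $g$, whose law satisfies \eqref{eq:fourier}, such that
\[
f\le(1+n^{-2})\,g,\qquad(\log g)''\ge-L_0\sqrt n .
\]
Here $L_0$ depends only on $b,G$ and $\Lambda$.
\end{proposition}

\subsection{Modifying the entry densities}
By \eqref{eq:fourier} and Fourier inversion, the density $f$ exists and is real analytic, and each of its derivatives is bounded in terms of $b$. In particular the distribution function $F$ of $\xi$ is not constant on any half-line, so
\[
h(x):=\min\bigl(F(x),1-F(x)\bigr)^{1/38}\in(0,1).
\]
The exponent is chosen only to make the powers below integers. We compare $f$ and its derivatives with $h$. The upper bounds come from Landau--Kolmogorov interpolation, and the lower bound from the Poincar\'e inequality.

\begin{lemma}\label{lem:density}
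We have $f\ge ch^{41}$ and $f\cdot(\log f)''\ge-Ch^{31}$ on $\R$, where $c,C$ depend only on $b$ and $\Lambda$.
\end{lemma}

\begin{proof}
Fix $x$ and write $h=h(x)$. By the definition of $h$, the bound $|F(x+hs)-F(x)|\le h^{38}$ holds either for all $s\in[-1,0]$ or for all $s\in[0,1]$. Since $F^{(38)}$ is bounded, the Taylor polynomial $\sum_{k=1}^{37}F^{(k)}(x)h^ks^k/k!$ is $O(h^{38})$ on the same interval. All norms on polynomials of degree at most $37$ are equivalent, so
\begin{equation}\label{eq:deriv}
|F^{(k)}(x)|\le Ch^{38-k},\qquad1\le k\le37 .
\end{equation}
Let $0<r\le h$ and $\mu:=F(x+r)-F(x-r)$. The even terms cancel in the Taylor expansion of $\mu$, and the remainder is $O(r^{38})$. Thus \eqref{eq:deriv} gives
\begin{equation}\label{eq:mass}
\mu\le2rf(x)+Cr^3h^{35}.
\end{equation}

Choose a smooth $\chi$ equal to $0$ on $(-\infty,x-r]$ and to $1$ on $[x+r,\infty)$, with $|\chi'|\le1/r$. If $\xi'$ is an independent copy of $\xi$, then \eqref{eq:poincare} gives
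\begin{align*}
\frac{\Lambda\mu}{r^2}\ge\frac12\E\bigl(\chi(\xi)-\chi(\xi')\bigr)^2&\ge F(x-r)\bigl(1-F(x+r)\bigr)\\
&\ge F(x)\bigl(1-F(x)\bigr)-\mu\ge\frac{h^{38}}2-\mu .
\end{align*}
Hence $h^{38}\le2(1+\Lambda)\mu/r^2$. By \eqref{eq:mass}, $h^{38}\le C_1\bigl(f(x)/r+rh^{35}\bigr)$ for some $C_1\ge1$. The choice $r=h^3/(2C_1)$ gives $f(x)\ge ch^{41}$. Finally, \eqref{eq:deriv} with $k=2,3$ shows that at the point $x$,
\[
f\cdot(\log f)''=f''-\frac{(f')^2}f\ge-Ch^{35}-Ch^{72-41}\ge-Ch^{31}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:major}]
After a translation we may assume $\E\xi=0$. Then $h(x)^{38}\le\Prob(|\xi|\ge|x|)\le2e^{-cx^2/G^2}$. So there is a centered Gaussian density $w$, depending only on $b$ and $G$, with variance at least $2b$ and with $w\ge ch$. Set
\[
v:=n^{-2}w,\qquad g:=\frac{f+v}{1+n^{-2}} .
\]
Clearly $f\le(1+n^{-2})g$. The law of $g$ satisfies \eqref{eq:fourier}, being a mixture of two laws that do. By Cauchy--Schwarz, $(f'+v')^2/(f+v)\le(f')^2/f+(v')^2/v$, and therefore
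\[
(\log g)''\ge\frac{f\cdot(\log f)''+v\cdot(\log v)''}{f+v}\ge-\frac{Ch^{31}}{f+v}-\frac1{2b},
\]
where we used Lemma \ref{lem:density}. The same lemma gives $f+v\ge f^{3/4}v^{1/4}\ge cn^{-1/2}h^{31}$, and the claim follows.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Let $f_{ij}$ be the density of $A_{ij}$, and let $g_{ij}$ be given by Proposition \ref{prop:major}. Let $H$ be the symmetric matrix with independent entries of densities $g_{ij}$, $i\le j$. For every symmetric $M$,
\[
\prod_{i\le j}f_{ij}(M_{ij})\le(1+n^{-2})^{n(n+1)/2}\prod_{i\le j}g_{ij}(M_{ij})\le e\prod_{i\le j}g_{ij}(M_{ij}).
\]
So the correlation functions of $A_n$ are at most $e$ times those of $H$. Proposition \ref{prop:semi} applies to $H$ with $L=L_0$ and proves \eqref{eq:corr}. For $n\ge L_0^2$ it applies with $L=1$, so the constant then depends only on $b$ and $d$, as used in Remark \ref{rem:const}.
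\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal E$ be the event in the theorem. It says that each interval $J_i=[\lambda_i-\delta_i\eta,\lambda_i+\delta_i\eta]$ contains an eigenvalue. Put $\mathcal A=\{i:\delta_i<\Delta/2\}$ and $k=|\mathcal A|$. The intervals $J_i$ with $i\in\mathcal A$ are disjoint, so on $\mathcal E$ they contain $k$ distinct eigenvalues, one in each. If $1\le k\le n$, Theorem \ref{thm:corr} gives
\[
\Prob(\mathcal E)\le\int_{\prod_{i\in\mathcal A}J_i}\rho_k(x)\,dx\le Cn^{k/2}\prod_{i\in\mathcal A}2\delta_i\eta\le C\prod_{i\in\mathcal A}\delta_i .
\]
The resulting bound is trivial for $k=0$, and $\mathcal E$ is empty for $k>n$. Multiplying the right side by $\prod_{i\notin\mathcal A}(2\delta_i/\Delta)\ge1$ proves the theorem.
\end{proof}

\end{document}
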